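\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\let\eps\varepsilon
\renewcommand{\d}{{\mathrm d}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\bbeta}{{\boldsymbol\beta}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bxi}{{\boldsymbol\xi}}

\begin{document}

\title{Algebraic approximations to odd zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By the box principle, any finite collection of real numbers has simultaneous rational approximations with an error of the order of the reciprocal of their height.
We show that the odd zeta values $\zeta(k)$ with $s-g<k\le s$ have essentially no better approximations, even from arbitrary number fields of degree at most~$D$,
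provided that $g$ is large compared with $\sqrt{Ds\log s}$.
It follows that these values generate a field of degree $\gg g^2/(s\log s)$, and that they are not rational functions of small degree in one transcendental number.
The proof uses determinants of logarithmic moments. We end with the limitations of the method; the transcendence of an odd zeta value remains open.
\end{abstract}

\maketitle

\section{Approximation measures}
\label{s:measure}

Let $\bxi=(\xi_1,\dots,\xi_r)$ be a real point, and suppose that we try to approximate it by points $\bbeta=(\beta_1,\dots,\beta_r)$ with coordinates in a number field $K\subset\mathbb C$.
The complexity of $\bbeta$ is measured by its relative height
$$
H_K(\bbeta)=\prod_v\max\{1,|\beta_1|_v,\dots,|\beta_r|_v\}^{[K_v:\mathbb Q_v]},
$$
where $v$ runs over the places of~$K$.
Write $\lambda_D(\bxi)$ for the infimum of those $\lambda>0$ for which
$$
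\max_j|\xi_j-\beta_j|\gg H_K(\bbeta)^{-\lambda}
$$
uniformly over all $K$ of degree at most $D$ and all $\bbeta\in K^r$.
Dirichlet's theorem gives
\begin{equation}
\lambda_D(\bxi)\ge\lambda_1(\bxi)\ge1+1/r.
\label{eq:Dir}
\end{equation}
Upper bounds are harder to obtain: the mere finiteness of $\lambda_D(\bxi)$ implies that the field $\mathbb Q(\bxi)$ has degree greater than~$D$.

Our concern is with points whose coordinates are odd zeta values. These numbers are expected to be algebraically independent, yet none of them is known to be transcendental.
Ap\'ery \cite{Ap79} proved the irrationality of $\zeta(3)$, and Fauzan \cite{Fa26} has recently posted a proof for $\zeta(5)$.
Ball and Rivoal \cite{BR01} showed that the $\mathbb Q$-span of $\zeta(3),\zeta(5),\dots,\zeta(s)$ has dimension $\gg\log s$;
by a standard argument their linear forms also give $\lambda_1\le1+O(1/\log s)$ for this point.
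Fischler \cite{Fi21} raised the bound for the dimension, and thus for the degree of the field generated, to the order $\sqrt{s/\log s}$.
According to \cite{FLSZ26}, the number of irrational values in the list is $\gg\sqrt{s\log\log s/\log s}$.

We prove that the exponent $1$ suggested by \eqref{eq:Dir} is asymptotically the true one.
This holds for degrees almost as large as $s$, and it is enough to approximate the last few values of the list.

\begin{theorem}
\label{th1}
Let $s>g\ge1$ and $D\ge1$ be integers such that
\begin{equation}
\eps=\frac{100\sqrt{Ds\log s}}g<1.
\label{eq:eps}
\end{equation}
There is an effectively computable $C=C(s)>0$ with the following property.
For any number field $K\subset\mathbb C$ of degree at most $D$, and any family $\bbeta=(\beta_k)$ of elements of~$K$ indexed by the odd integers $k$ with $s-g<k\le s$,
$$
\max_k|\zeta(k)-\beta_k|\ge C\,H_K(\bbeta)^{-1/(1-\eps)}.
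$$
\end{theorem}

Together with \eqref{eq:Dir}, the choice $g=s-1$ shows that
$$
\lambda_D\bigl(\zeta(3),\zeta(5),\dots,\zeta(s)\bigr)\to1
\qquad\text{as}\quad s\to\infty,\quad D=o(s/\log s).
$$
The same is true of the values with $(1-\eta)s<k\le s$, for any fixed $\eta\in(0,1)$. Observe that the field $K$ may vary with~$\bbeta$: no discriminant enters the estimate.
The constant $100$ has not been optimised.

The proof relies on a technique from \cite{Zu17}: a determinant of moments is a polynomial in the constants under study, and it decays exponentially in the square of its size.
Such determinants are applied to zeta values in \cite{Fa26,FLSZ26,Wi26}.
The moments we need are described in Section~\ref{s:mom}, and Theorem~\ref{th1} is proved in Section~\ref{s:proof}.
Section~\ref{s:appl} contains two consequences. In Section~\ref{s:comm} we trace the remaining ingredients to earlier work and say what the argument does not achieve.

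\section{Logarithmic moments}
\label{s:mom}

Fix $s$. In this section and the next, all implied constants and $o(1)$ terms depend on $s$ only and are effective.
We work with Laurent series in $1/u$, and the degree of such a series is the largest exponent of $u$ occurring in it. Put
$$
y=\artanh\frac1u=\frac1u+\frac1{3u^3}+\frac1{5u^5}+\dotsb,
\qquad
\theta=(1-u^2)\frac{\d}{\d u}.
$$
Then $u=\coth y$ and $\theta=\d/\d y$; the operator $\theta$ increases degrees by at most~$1$.

Let $\bmu=(\mu_k)$ be any family of complex numbers indexed by the odd $k$ with $1\le k\le s$, and set $\mu_k=0$ for $k$ even.
For $0\le i\le s$ consider the series
\begin{equation}
S_i=2\int_0^y(y-v)^i\tanh v\,\d v+\sum_{k=1}^i\mu_k\binom ik\frac{y^{i-k+1}}{i-k+1}.
\label{eq:S}
\end{equation}
They converge for $|u|>1$, vanish at $u=\infty$ and satisfy
\begin{equation}
\theta S_0=2/u,\qquad \theta S_i=iS_{i-1}+\mu_i\quad(1\le i\le s).
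\label{eq:rec}
\end{equation}
These properties determine them. Define a linear functional $\Lambda_\bmu$ on the polynomials $G(x,t)$ with $\deg_xG\le s$ by
$$
S_i=\sum_{j=0}^\infty\Lambda_\bmu(x^it^j)\,u^{-j-1}.
$$
The zeta values correspond to the family $\bmu^*$ given by
\begin{equation}
\mu_1^*=2\log2,\qquad
\mu_k^*=\gamma_k\zeta(k)\quad\text{with}\quad\gamma_k=2^{2-k}(1-2^{1-k})\,k!\quad(k\ge3\ \text{odd}).
\label{eq:mu}
\end{equation}
Finally, let $d_N=\lcm(1,\dots,N)$, and for $N\ge s$ put
$$
\delta_N=d_N\prod_{e=1}^sd_{\lfloor N/e\rfloor}.
$$
The prime number theorem gives
\begin{equation}
\log\delta_N\le(\log s+2+o(1))N\qquad\text{as}\quad N\to\infty.
\label{eq:delta}
\end{equation}

\begin{prop}
\label{pr1}
The following statements hold.
\begin{itemize}
\item[(a)] $\displaystyle\Lambda_{\bmu^*}(G)=\int_{-\infty}^\infty\sgn(x)\,G(x,\tanh x)\,\frac{\d x}{\cosh^2x}$.
\item[(b)] $\Lambda_\bmu(G)$ is a polynomial of degree at most $1$ in $\bmu$. For odd $k$, the coefficient of $\mu_k$ in it is the coefficient of $u^{-1}$ in $(\partial_x^{k-1}G)(y,u)/k!$.
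\item[(c)] Let $N\ge s$, $0\le i\le s$ and $0\le j<N$. The coefficients of $u^0,u^{-1},\dots,u^{-N}$ in $y^i$, and the coefficients of $\Lambda_\bmu(x^it^j)$ as a polynomial in~$\bmu$,
belong to $\delta_N^{-1}\mathbb Z$ and have absolute value at most $N^{O(1)}$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Write $x=\artanh t$, so that $\d x=\d t/(1-t^2)$. We have to show that, for $\bmu=\bmu^*$, the series $S_i$ coincides with
$$
S_i^*=\int_{-1}^1\frac{\sgn(t)\,x^i}{u-t}\,\d t.
$$
The identity
$$
\theta\,\frac1{u-t}=1-\frac{\partial}{\partial t}\,\frac{1-t^2}{u-t}
$$
and integration by parts on $(-1,0)$ and $(0,1)$ give $\theta S_0^*=2/u$ and
$$
\theta S_i^*=iS_{i-1}^*+\int_{-1}^1\sgn(t)\,x^i\,\d t\qquad(i\ge1).
$$
The last integral vanishes for $i$ even. For $i$ odd it equals
$$
2\int_0^\infty\frac{x^i\,\d x}{\cosh^2x}=2^{2-i}\,i!\sum_{\nu=1}^\infty\frac{(-1)^{\nu-1}}{\nu^i}=\mu_i^*.
$$
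Thus the $S_i^*$ satisfy \eqref{eq:rec}, and they vanish at infinity.

(b) It suffices to take $G=x^it^j$. For $i\ge k$ the claim is read off from \eqref{eq:S}.
For $i<k$ both quantities are zero, as $\partial_x^{k-1}x^i$ is then a constant.

(c) The coefficient of $u^{-\nu}$ in $y^i$ is a sum of fractions $1/(\nu_1\dotsb\nu_i)$ with positive integers $\nu_e$ adding up to~$\nu$.
If $\nu\le N$, then the $e$-th largest of these integers is at most $N/e$, so their product divides $\delta_N/d_N$.
This takes care of $y^i$, and also of the sum in \eqref{eq:S} because $i-k+1$ divides~$d_N$.
The first term in \eqref{eq:S} equals
$$
2\sum_{e=0}^i(-1)^e\binom ie\,y^{i-e}\int_0^{1/u}\frac{z\,(\artanh z)^e}{1-z^2}\,\d z.
$$
Its coefficient of $u^{-\nu}$ is an integral combination of fractions $1/(\nu_0\nu_1\dotsb\nu_i)$ with $\nu_0\le\nu$ and $\nu_1+\dots+\nu_i\le\nu$.
In each case there are $N^{O(1)}$ fractions, and they are taken with bounded multipliers.
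\end{proof}

\section{Proof of the approximation measure}
\label{s:proof}

Condition \eqref{eq:eps} implies $g^2>10^4s$, $s>g>10^4$ and $D<s$. Introduce the integers
$$
q=\lceil s/g\rceil,\quad a=10q,\quad h=\lfloor g/3\rfloor,\quad w=s-g+q,\quad
m=\biggl\lfloor\frac{(a+3)w+qh-1}a\biggr\rfloor.
$$
We have $s\le qg\le2s$ and $q\le g/3$. Hence $w\le qg$, and $m-w\le(3w+qh)/a\le g/3$. We record this, together with the inequalities that come from the definition of~$m$:
\begin{gather}
0<m-w\le g/3,\qquad m+h\le s,
\label{eq:par1}
\\
\tfrac3{10}\,qg\le qh-a\le am-(a+3)w<qh.
\label{eq:par2}
\end{gather}

For a large integer $n$ put $N=(a+3)n$ and $M=(m-w)N$, so that
\begin{equation}
13n\le N\le13qn,\qquad M\le\tfrac{13}3\,qgn.
\label{eq:MN}
\end{equation}
Our $M$ unknowns are the coefficients $\phi_{e,j}$ of the Laurent polynomials
$$
\phi_e(u)=\sum_{-3n\le j<an}\phi_{e,j}u^j,\qquad w\le e<m.
$$
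Expand
$$
\widetilde F=\sum_{e=w}^{m-1}\phi_e(u)\,(x-y)^e
$$
in powers of $x$ and $u$, and let $F(x,u)$ be the polynomial obtained by discarding the negative powers of~$u$.
Thus $\deg_xF<m$ and $\deg_uF<an$. We shall use two families of linear forms in the unknowns:
\begin{itemize}
\item[(I)] the $3mn$ coefficients of $x^iu^{-l}$ in $\widetilde F$, where $0\le i<m$ and $1\le l\le3n$;
\item[(II)] the $qhn$ quantities
$$
\Lambda_\bmu\bigl(x^pt^l(1-t^2)^n\,\partial_x^cF(x,t)\bigr),
\qquad 0\le c<q,\quad 0\le p<h,\quad 0\le l<n.
$$
\end{itemize}
The forms (II) are well defined by \eqref{eq:par1}, and the forms (I) do not involve~$\bmu$.
If all the forms (I) vanish, then $\widetilde F=F+O(u^{-3n-1})$. In this case, with the convention $\phi_e=0$ for $e<w$,
\begin{equation}
\frac1{e!}\,(\partial_x^eF)(y,u)=\phi_e(u)+O(u^{-3n-1}),\qquad 0\le e<m.
\label{eq:jets}
\end{equation}

\begin{prop}
\label{pr2}
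If $n$ is sufficiently large in terms of $s$, then for every $\bmu$ the system of forms \textup{(I)} and \textup{(II)} has rank~$M$.
\end{prop}

We first deduce the theorem from this statement.

\begin{proof}[Proof of Theorem~\textup{\ref{th1}}]
Let $\tau$ be a real number, sufficiently large in terms of~$s$, such that $\max_k|\zeta(k)-\beta_k|\le e^{-\tau}$. It is enough to prove that
\begin{equation}
(1-\eps)\tau\le\log H_K(\bbeta)+O(1).
\label{eq:goal}
\end{equation}
Indeed, this shows that the maximum is nonzero and gives the required lower bound for it. Choose
\begin{equation}
n=\biggl\lceil\frac\tau{26\sqrt{Ds\log s}}\biggr\rceil,\qquad Q=s^{3N}.
\label{eq:n}
\end{equation}
Since $\log s>9$ and $N\ge13n$, estimate \eqref{eq:delta} shows that each quantity of the shape $\delta_N^2\,8^nn^{O(1)}$ met below is at most $Q$ once $\tau$ is large.

Define $\bmu$ and $\bmu'$ by
$$
\mu_k=\mu_k'=\gamma_k\beta_k\quad(s-g<k\le s),
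\qquad
\mu_k=0,\quad\mu_k'=\mu_k^*\quad(k\le s-g),
$$
where $k$ is odd. The first family has entries in $K$, with $\log H_K(\bmu)\le\log H_K(\bbeta)+O(1)$. The second one differs from $\bmu^*$ by $O(e^{-\tau})$.

\emph{The determinant.}
Select among the forms (I) a basis of their span. By Proposition~\ref{pr2}, it can be completed to a basis of all linear forms by $B$ of the forms (II), taken at~$\bmu$.
In view of \eqref{eq:par2},
\begin{equation}
B\ge M-3mn=\bigl(am-(a+3)w\bigr)n\ge\tfrac3{10}\,qgn.
\label{eq:B}
\end{equation}
Keep this selection and regard the $\mu_k$ as variables. Write the coefficients of the $M$ forms as the rows of a square matrix, multiply every entry by $\delta_N^2$, and let $P$ be the determinant.
By construction $P(\bmu)\ne0$.

The polynomials to which $\Lambda_\bmu$ is applied in (II) have degree less than $N$ in~$t$.
Only the coefficients of $u^0,\dots,u^{-N}$ in the powers of $y$ contribute to $F$ and to the forms~(I).
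By Proposition~\ref{pr1}(c), each entry of the matrix is therefore a polynomial of degree at most~$1$ with integral coefficients,
and its length (the sum of the absolute values of the coefficients) is at most $\delta_N^2\,2^nn^{O(1)}$.
Hence $P$ has integral coefficients, total degree at most $B$ and length at most~$Q^M$. The product formula yields
\begin{equation}
|P(\bmu)|\ge Q^{-(D-1)M}H_K(\bmu)^{-B}.
\label{eq:low}
\end{equation}

\emph{Elimination of the lower values.}
We claim that $P$ does not depend on the variables $\mu_k$ with $k\le s-g$.
By Proposition~\ref{pr1}(b), the coefficient of such a $\mu_k$ in a form (II) is, up to the factor $k!$, the coefficient of $u^{-1}$ in
$$
u^l(1-u^2)^n\,\partial_x^{k-1}\bigl(x^p\,\partial_x^cF\bigr)\big|_{x=y}.
$$
The derivatives $\partial_x^eF$ occurring here have $e\le k-1+c<w$. If all the forms (I) vanish, then \eqref{eq:jets} shows that the displayed series has degree at most $l+2n-(3n+1)\le-2$.
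Thus the coefficient of $\mu_k$ in any form (II) is a linear combination of the forms~(I), and it can be removed by row operations. In particular,
$$
P(\bmu)=P(\bmu').
$$

\emph{The upper bound.}
Expand $x^p\sinh^lx\cosh^{n-l}x=\sum_{\nu\ge p}b_{p,l,\nu}x^\nu$ and put $b_{p,l,\nu}=0$ for $\nu<p$. Comparison with $x^pe^{nx}$ gives $0\le b_{p,l,\nu}\le n^{\nu-p}/(\nu-p)!$ for $\nu\ge p$.
By Proposition~\ref{pr1}(a), the form (II) with indices $c,p,l$, taken at~$\bmu^*$, equals
\begin{equation}
\sum_{\nu=0}^\infty b_{p,l,\nu}I_{c,\nu},
\qquad
I_{c,\nu}=\int_{-\infty}^\infty\frac{\sgn(x)\,x^\nu\,(\partial_x^cF)(x,\tanh x)}{\cosh^{3n+2}x}\,\d x.
\label{eq:exp}
\end{equation}
The linear forms $I_{c,\nu}$ do not depend on $p$ and~$l$.
Using $\cosh x\ge e^{|x|}/2$ and Proposition~\ref{pr1}(c), we bound their coefficients by $8^nn^{O(1)}(\nu+s)!/(3n)^\nu$.
Consequently the coefficients of the $\nu$-th term in \eqref{eq:exp} are at most
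$$
8^nn^{O(1)}\,3^{-\nu}(\nu+s)^{2s}\le8^nn^{O(1)}e^{-\nu},
$$
which also justifies the termwise integration.

Let $T$ be the $B\times M$ block of our matrix formed by the selected forms (II), evaluated at~$\bmu'$.
Replacing $\bmu'$ by $\bmu^*$ changes its entries by at most $\delta_N^2\,2^nn^{O(1)}e^{-\tau}$.
If we then keep only the terms $\nu<L$ in \eqref{eq:exp}, we obtain a matrix of rank at most $qL$.
So for every integer $L\ge0$ the block $T$ lies within $Qe^{-\min\{L,\tau\}}$, in the operator norm, of a matrix of rank at most~$qL$.
Its singular values $\sigma_1\ge\dots\ge\sigma_B$ therefore satisfy
$$
\sigma_i\le Qe^{-\min\{L,\tau\}}\qquad\text{for}\quad qL<i\le q(L+1).
$$
Each of the other $M-B$ rows has Euclidean norm at most~$Q$. Since
$$
\sum_{L=0}^\infty\max\{\tau-L,0\}\le\frac{\tau^2}2+\tau,
$$
Hadamard's inequality leads to
\begin{equation}
|P(\bmu')|\le Q^{M-B}\sigma_1\dotsb\sigma_B\le Q^M\exp\Bigl(-B\tau+q\Bigl(\frac{\tau^2}2+\tau\Bigr)\Bigr).
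\label{eq:up}
\end{equation}

\emph{Comparison.}
By \eqref{eq:MN} and $qg\le2s$,
$$
M\log Q\le169\,q^2gn^2\log s\le338\,qsn^2\log s.
$$
Combine \eqref{eq:low} with \eqref{eq:up}, divide by $B$ and apply \eqref{eq:B}:
$$
\tau\le\log H_K(\bmu)+\frac{10}{3g}\Bigl(\frac{\tau^2}{2n}+\frac\tau n+338\,Dsn\log s\Bigr).
$$
For the choice \eqref{eq:n}, the expression in parentheses is at most $26\,\tau\sqrt{Ds\log s}+O(1)$.
As $260/3<100$, inequality \eqref{eq:goal} follows.
\end{proof}

We still owe the reader the non-vanishing statement. It must hold for arbitrary $\bmu$, when $\Lambda_\bmu$ is no longer given by the integral of Proposition~\ref{pr1}(a),
and so we derive it from the differential system \eqref{eq:rec}.

\begin{proof}[Proof of Proposition~\textup{\ref{pr2}}]
Suppose that all the forms (I) and (II) vanish at a nonzero vector $(\phi_{e,j})$. Some $\phi_e$ with $e\ge w$ has degree at least $-3n$.
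By \eqref{eq:jets}, $F$ is nonzero and $\rho=\deg_xF+1$ satisfies $q\le w<\rho\le m$. Put $H=(1-u^2)^nF$.

For a polynomial $G=\sum_{i\le s}G_i(u)x^i$ write $S[G]=\sum_iG_i(u)S_i$. By the definition of $\Lambda_\bmu$,
$$
S[G]\in\sum_{l=0}^\infty\Lambda_\bmu\bigl(t^lG(x,t)\bigr)u^{-l-1}+\mathbb C[u].
$$
With $\nabla=\theta+\partial_x$, equations \eqref{eq:rec} give
\begin{equation}
\theta S[G]\in S[\nabla G]+u^{-1}\mathbb C[u].
\label{eq:nabla}
\end{equation}
The vanishing of the forms (II) means that, for suitable $A_{c,p}\in\mathbb C[u]$, the series
$$
R_{c,p}=S[x^p\partial_x^cH]+A_{c,p},\qquad 0\le c<q,\quad0\le p<h,
$$
have degree less than~$-n$. Consider the $J=\rho+qh$ functions
$$
\Phi_e=(\partial_x^eH)(y,u)\quad(0\le e<\rho),
\qquad
\Psi_{c,p}=\sum_{i=0}^p\binom pi(-y)^{p-i}R_{c,i},
$$
and their Wronskian $W$ with respect to~$\theta$. We show that $W\ne0$ and then estimate its degree in two ways.

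\emph{Linear independence.}
View the functions as meromorphic germs at $y=0$. The poles $\omega\in\pi\sqrt{-1}\,(\mathbb Z+\frac12)$ of $\tanh v$ have residue~$1$.
By \eqref{eq:S}, continuation along a loop that winds once around $\omega$, and around no other pole, adds $\kappa(y-\omega)^i$ to $S_i$, where $\kappa=4\pi\sqrt{-1}$.
It leaves each $\Phi_e$ unchanged and adds $\kappa(-\omega)^p(\partial_x^cH)(y-\omega,u)$ to $\Psi_{c,p}$.
A relation $\sum_e\alpha_e\Phi_e+\sum_{c,p}\alpha_{c,p}\Psi_{c,p}=0$ with constant coefficients therefore implies
$$
\sum_{c=0}^{q-1}\biggl(\sum_{p=0}^{h-1}\alpha_{c,p}(-\omega)^p\biggr)(\partial_x^cH)(y-\omega,u)=0
$$
for every~$\omega$. Now $y$ is transcendental over $\mathbb C(u)$, and the polynomials $\partial_x^eH$ with $e<\rho$ are nonzero and have distinct degrees in~$x$.
Hence each inner sum vanishes for infinitely many $\omega$, and all $\alpha_{c,p}$ are zero. For the same reason all $\alpha_e$ are zero. Thus $W\ne0$.

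\emph{A lower bound for the degree.}
We have $\theta^\nu\Phi_e=(\partial_x^e\nabla^\nu H)(y,u)$. Moreover,
$$
\theta\Psi_{c,p}=\sum_{i=0}^p\binom pi(-y)^{p-i}(\theta R_{c,i}-iR_{c,i-1}).
$$
As $\nabla(x^i\partial_x^cH)=ix^{i-1}\partial_x^cH+x^i\partial_x^c\nabla H$, induction with the help of \eqref{eq:nabla} gives
$$
\theta^\nu\Psi_{c,p}=\sum_{i=0}^p\binom pi(-y)^{p-i}\bigl(S[x^i\partial_x^c\nabla^\nu H]+A_{c,i,\nu}\bigr),
\qquad A_{c,i,\nu}\in u^{-\nu}\mathbb C[u].
$$
Index the rows of the Wronskian by $\nu=0,\dots,J-1$.
A triangular change of the first $\rho$ columns, with nonzero constants on the diagonal, replaces their entries by the coefficients of $1,x,\dots,x^{\rho-1}$ in $\nabla^\nu H$.
These are polynomials in $u$ divisible by $(1-u^2)^n$.
A unipotent change of the other columns replaces their entries by $S[x^p\partial_x^c\nabla^\nu H]+A_{c,p,\nu}$.
The first summand is a combination of the entries of the first $\rho$ columns with multipliers independent of~$\nu$, so it may be dropped.
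We conclude that $W\in u^{-J^2}(1-u^2)^{n\rho}\,\mathbb C[u]$, whence
\begin{equation}
\deg W\ge2n\rho-J^2.
\label{eq:W1}
\end{equation}

\emph{An upper bound for the degree.}
By \eqref{eq:jets}, the series $\Phi_e$ with $e<w$ have degree less than $-n$, and so do all the $\Psi_{c,p}$.
The remaining $\rho-w$ series $\Phi_e$ have degree less than $(a+2)n$. Therefore
\begin{equation}
\deg W\le(a+2)(\rho-w)n-(w+qh)n+J^2.
\label{eq:W2}
\end{equation}

For $n>2(m+qh)^2$, estimates \eqref{eq:W1} and \eqref{eq:W2} show that the integer $a\rho-(a+3)w-qh$ is nonnegative.
Since $\rho\le m$, this contradicts \eqref{eq:par2}.
\end{proof}

\section{Fields generated by odd zeta values}
\label{s:appl}

The first consequence concerns approximations with no error at all. An infinite degree is allowed in the statement.

\begin{theorem}
\label{th2}
For all integers $s>g\ge1$, the numbers $\zeta(k)$ with $k$ odd and $s-g<k\le s$ generate over $\mathbb Q$ a field of degree at least $g^2/(10^4s\log s)$.
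\end{theorem}

\begin{proof}
If the degree $D$ were smaller, then \eqref{eq:eps} would hold, and the choice $\beta_k=\zeta(k)$ would contradict Theorem~\ref{th1}.
\end{proof}

For $g=s-1$ the bound has order $s/\log s$, the square of what the dimension estimate in \cite{Fi21} provides.
The order remains the same after the first $99\%$ of the generators are removed.

The next result uses the uniformity of Theorem~\ref{th1} with respect to the field. One may take, for instance, $\vartheta=\pi$.

\begin{theorem}
\label{th3}
Let $s>g\ge1$ and $E\ge1$ be integers, and let $\vartheta$ be a real transcendental number.
Suppose that $\zeta(k)=P_k(\vartheta)/P_0(\vartheta)$ for all odd $k$ with $s-g<k\le s$, where $P_0\ne0$ and the $P_k$ are polynomials of degree at most $E$ with integral coefficients. Then
$$
E>\frac{g^2}{16\cdot10^4s\log s}.
$$
\end{theorem}

\begin{proof}
Take $D=\lfloor g^2/(4\cdot10^4s\log s)\rfloor$. There is nothing to prove if $D=0$; otherwise $\eps\le1/2$.
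Wirsing \cite{Wi61} proved that, for every $\lambda<(D+3)/2$, there are infinitely many algebraic $\alpha$ of degree at most $D$ with $|\vartheta-\alpha|<\mathcal H(\alpha)^{-\lambda}$.
Here $\mathcal H(\alpha)$ is the largest absolute value of a coefficient of the minimal polynomial of $\alpha$ over~$\mathbb Z$.
Apply this with $\lambda=(D+2)/2$, and for $\alpha$ close to $\vartheta$ put $K=\mathbb Q(\alpha)$ and $\beta_k=P_k(\alpha)/P_0(\alpha)$.
Then, with constants independent of~$\alpha$,
$$
\max_k|\zeta(k)-\beta_k|\ll\mathcal H(\alpha)^{-(D+2)/2},
\qquad H_K(\bbeta)\ll\mathcal H(\alpha)^E.
$$
Letting $\mathcal H(\alpha)\to\infty$ in Theorem~\ref{th1} we obtain $(D+2)/2\le2E$, and the claim follows.
\end{proof}

\section{Commentary}
\label{s:comm}

The work closest to ours is Fischler's \cite{Fi21}. We have taken from it the use of high-order expansions of polylogarithms at $-1$, whose denominators grow like $s^{O(N)}$ rather than $e^{O(sN)}$.
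In our coordinates that point is $u=\infty$, and the estimate is \eqref{eq:delta}.
The additional parameter $p$ and the appeal to a zero estimate also come from there.
The proof of Proposition~\ref{pr2} is a version of Shidlovsky's lemma \cite{Sh89}, and the bound \eqref{eq:up} is of the type familiar from Laurent's interpolation determinants \cite{La91}.
Choosing a nonzero minor by a rank argument, when positivity is not available, is done in \cite{FLSZ26,Wi26} as well.

Two features of the construction are responsible for the range $g\gg\sqrt{Ds\log s}$.
Expanding $\widetilde F$ in powers of $x-y$ eliminates $\log2$ and all the zeta values below the interval with a matrix of size only $O(gN)$.
The $q$ derivatives $\partial_x^cF$ then ensure that a fixed proportion of the rows of this matrix contribute to the smallness of the determinant.

Our results fall short of the conjectural picture in two respects.
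First, the exponent $\lambda_D$ is determined only in the limit. For a fixed point with $r$ zeta values as coordinates one expects $\lambda_1=1+1/r$,
whereas for $g=s-1$ we obtain $\lambda_1\le1+O(\sqrt{(\log s)/s})$.
Through Dirichlet's theorem this recovers the order of Fischler's dimension bound but does not improve it.
Second, the admissible degree is bounded in terms of~$s$, because all embeddings of $K$ contribute to \eqref{eq:low} while only one is known to satisfy \eqref{eq:up}.
Theorem~\ref{th2} is therefore compatible with all odd zeta values being algebraic and generating fields of rapidly growing degree.
We are unable to exclude this possibility.

\end{document}
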